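\documentclass[10pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage[small]{titlesec}
\titleformat{\section}{\large\sc}{\thesection.}{1em}{}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\lcw}{\operatorname{lcw}}
\newcommand{\lrw}{\operatorname{lrw}}

\title{\sc Optimal Polynomial Bounds on Linear Clique-Width\\ for Graphs of Bounded Clique-Width}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Graphs of bounded clique-width may have unbounded linear clique-width. We prove that a graph of clique-width at most $k$ either contains a tree-like pattern of depth $h$ as an induced subgraph or has linear clique-width $O_k(h^{2k-3})$, and that this exponent is best possible for every $k\ge 2$. The case $k=2$ gives the theorem of Brignall, Korpelainen, and Vatter on cographs.
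\end{abstract}

\section{Introduction}

The \emph{clique-width} of a graph, which goes back to Courcelle, Engelfriet, and Rozenberg~\cite{CER}, is the least number of labels with which it can be built from labelled single vertices by
\begin{itemize}
\item taking disjoint unions,
\item joining every vertex labelled $i$ to every vertex labelled $j$, where $i\ne j$, and
\item changing every label $i$ to $j$.
\end{itemize}
If each disjoint union may only add one vertex, we obtain the \emph{linear clique-width} $\lcw(G)$; see~\cite{GW,LR}.

The graphs of clique-width at most $2$ are the cographs. Gurski and Wanke~\cite{GW} showed that their linear clique-width is unbounded. Brignall, Korpelainen, and Vatter~\cite{BKV} then proved that a hereditary class of cographs has bounded linear clique-width exactly when it omits some quasi-threshold graph and the complement of some quasi-threshold graph. Alecu, Kant\'e, Lozin, and Zamaraev~\cite{AKLZ} studied the corresponding problem for bipartite graphs.

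Two recent results go further. Brignall, Opler, and Vatter~\cite{BOV} extended the theorem to classes whose prime members have linear clique-width at most $m$. They obtain the bound $(m+2)(s+t)$, where $s$ and $t$ are the depths of the two excluded graphs. Boja\'nczyk and Ohlmann~\cite{BO} treated all classes of bounded clique-width: if such a class has unbounded linear clique-width, then it contains arbitrarily deep members of one of sixteen tree-like families, up to flips. Their theorem, which is the key ingredient in the forest vertex-minor theorem of Choi and Oum~\cite{CO}, is stated without a bound. Its proof applies factorisation forests to monadic second-order theories.

We determine the order of growth of the best bound, for every value of the clique-width. Our obstructions are close to those of~\cite{BO}, but we describe them in the language of Petkov\v{s}ek's letter graphs~\cite{Pet}.

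Fix a set $\Sigma$ of \emph{colours} and a function $M:\Sigma\times\Sigma\to\{0,1\}$. The colour $a$ is \emph{neutral} if $M(a,b)=M(b,a)$ for all $b\in\Sigma$, and \emph{oriented} otherwise. Consider a graph with a colouring $c$ by $\Sigma$, not necessarily proper. For distinct vertices $x$ and $y$, write
\[
x\prec y\quad\text{if the adjacency of $x$ and $y$ ($0$ or $1$) equals } M(c(x),c(y)).
\]
This relation need not be an order. For disjoint sets, $X\prec Y$ means that $x\prec y$ for all $x\in X$ and $y\in Y$. A set $S$ is \emph{uniform to} a vertex $y\notin S$ if the adjacency of $y$ to $x\in S$ depends only on $c(x)$. A set $S$ containing every colour can have two kinds of \emph{connector}.
\begin{itemize}
\item A \emph{pin} is a vertex $y\notin S$ to which $S$ is uniform, such that neither $y\prec S$ nor $S\prec y$. Its \emph{type} is its colour together with the set of colours of its neighbours in $S$.
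\item A \emph{clasp} is a sequence $y_0,\dots,y_m$ of vertices outside $S$, with $m\ge1$, such that $y_i\prec S$ for $i<m$, $S\prec y_i$ for $i>0$, and, for $i<j$, we have $y_i\prec y_j$ if and only if $j>i+1$. The colours of $y_0$ and $y_m$ must be oriented, and they form its \emph{type}. (The other colours are automatically neutral.)
\end{itemize}
Let $T_h$ be the complete binary tree with $2^h$ leaves. We consider the following two families.
\begin{itemize}
\item A \emph{nest} of depth $0$ is any graph with one vertex of each colour. A nest of depth $h+1$ consists of two disjoint nests $S_0\prec S_1$ of depth $h$ and a connector for $S_0\cup S_1$. All connectors in a nest must have the same type.
\item A \emph{flipped tree} of depth $h$ is a graph for which $M$ is symmetric and the pairs $x\not\prec y$ form either a subdivision of $T_h$ or the line graph of one.
\end{itemize}
A \emph{$k$-pattern} is a nest or flipped tree with at most $k$ colours.

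\begin{theorem}\label{thm-main}
Let $k\ge2$ and $h\ge 2$.
\begin{enumerate}
\item[(a)] Every graph of clique-width at most $k$ and linear clique-width greater than $C_kh^{2k-3}$ contains a $(k-1)$-pattern of depth $h$ as an induced subgraph, where $C_k=2^{O(k^3)}$.
\item[(b)] Every $k$-pattern of depth $h$ has linear clique-width at least $h/36-k-1$.
\item[(c)] Some graph of clique-width at most $k$ and linear clique-width at least $(h^{2k-3}-1)/2$ has no induced $k$-pattern of depth $8kh$.
\end{enumerate}
\end{theorem}

Thus the largest linear clique-width of a graph of clique-width at most $k$ with no induced $k$-pattern of depth $h$ is $\Theta_k(h^{2k-3})$.

A nest with one colour is the comparability graph of $T_h$ or its complement, and every quasi-threshold graph is induced in such a comparability graph. A flipped tree with one colour and depth at least $2$ contains an induced $P_4$, so it is not a cograph. Hence the case $k=2$ contains the theorem of~\cite{BKV}, with a linear bound as in~\cite{BOV}. For general $k$, parts (a) and (b) give a characterisation of the kind proved in~\cite{BO}: a hereditary class has bounded linear clique-width if and only if, for some $k$ and $h$, it has clique-width at most $k$ and contains no $k$-pattern of depth $h$.

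What is new is the bound, and its optimality, for every $k\ge3$. In particular, the linear behaviour of cographs already fails at clique-width $3$. This contrasts with the theorem of Groenland, Joret, Nadara, and Walczak~\cite{GJNW} that, for bounded treewidth, pathwidth is linear in the depth of an excluded subdivided binary tree. The exponent also appears in a statement that does not mention patterns.

\begin{corollary}\label{cor-sparse}
Fix $k\ge2$. Among graphs of clique-width at most $k$ with no $K_{t,t}$ subgraph and no induced path on $t$ vertices, the largest linear clique-width is $\Theta_k(t^{2k-3})$ as $t\to\infty$.
\end{corollary}

We have not optimised $C_k$, and when its hypothesis applies the bound of~\cite{BOV} can be much smaller than ours. Parts (b) and (c) of Theorem~\ref{thm-main} are proved in the next two sections, and part (a) occupies the rest of the paper.

\section{Patterns have Unbounded Linear Clique-Width}\label{sec-patterns}

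The \emph{rank} of a pair of disjoint vertex sets is the rank, over the two-element field, of the adjacency matrix between them. The \emph{linear rank-width} $\lrw(G)$ is the least $r$ such that, in some ordering of the vertices, every prefix has rank at most $r$ against its complement. In a linear construction, vertices sharing a label have the same neighbours among the vertices still to come, so $\lrw(G)\le\lcw(G)$.

We will often use the fact that a matrix whose entries depend only on the colours of the row and column has rank at most the number of colours.

\begin{proposition}\label{prop-tree}
A flipped tree of depth $h$ with at most $k$ colours has linear rank-width at least $(h-1)/8-k$.
\end{proposition}
\begin{proof}
Let $F$ be the graph formed by the pairs $x\not\prec y$. It has maximum degree at most $4$ and has $T_{h-1}$ as a minor, so its pathwidth is at least $(h-1)/2$ (see~\cite{Sch}). Hence every ordering has a prefix in which at least $(h-1)/2$ vertices have an $F$-neighbour outside the prefix. A basis of columns must meet all these nonzero rows, so this cut has rank at least $(h-1)/8$ in $F$. Passing to the flipped tree changes the rank by at most $k$.
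\end{proof}

For nests we adapt the classical argument for the pathwidth of trees, in which one repeatedly descends to a branch containing neither the first nor the last vertex.

\begin{proposition}\label{prop-nest}
A nest of depth $h$ with at most $k$ colours has linear rank-width at least $h/36-k-1$.
\end{proposition}
\begin{proof}
Index the nest by $T_h$, drawing $S_0$ to the left of $S_1$ at each step. A leaf $\lambda$ carries a vertex $a_\lambda$ of each colour $a$. An internal node $v$ carries a connector $P_v$ with first vertex $\ell_v$ and last vertex $r_v$, which coincide for a pin. We use ``left'' and ``right'' only for incomparable nodes. There are two cases.

In the first case the connectors are pins of colour $b$, and for some colour $a$ with $M(a,b)=M(b,a)$, the adjacency of $\ell_v$ and $a_\lambda$ differs from $M(a,b)$ precisely when $\lambda$ is below $v$. We then call the vertices $a_\lambda$ \emph{markers}.

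Otherwise there are colours $a$ and $a'$ with the following properties. The adjacency of $\ell_v$ and $a_\lambda$ takes one fixed value when $\lambda$ is left of $v$, and the other value when it is not. The adjacency of $r_v$ and $a'_\lambda$ takes one fixed value when $\lambda$ is right of $v$, and the other when it is not. For clasps this holds because the end colours are oriented. For pins, take colours witnessing $S\not\prec y$ and $y\not\prec S$. In this second case the markers are the vertices $\ell_v$.

Fix an ordering of the vertices and put $n=\lfloor (h-1)/3\rfloor$. Let $v_0$ be the root. For $i<n$, choose $v_{i+1}$ among the eight nodes three generations below $v_i$ so that it is neither the leftmost nor the rightmost, and so that its subtree carries neither the first nor the last marker of the subtree of $v_i$. Let $Z$ be a prefix ending at a marker in the subtree of $v_n$. Let $A_i$ be the subtree of $v_i$ with that of $v_{i+1}$ removed. Each $A_i$ carries markers on both sides of the cut defined by $Z$.

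In the first case, at least $n/2$ of the pins $\ell_{v_i}$ with $i<n$ lie on the same side. Pair each with a marker of $A_i$ on the other side. After adding a constant matrix, these pairs give a triangular matrix with unit diagonal, so the cut has rank at least $n/2-1$.

In the second case, let $A_i^-$ consist of the internal nodes in $A_i$ that are not right of $v_{i+1}$, and $A_i^+$ of those that are not left of it. Both sets contain $v_i$. For each $i$, therefore, the cut splits
\begin{enumerate}
\item[(i)] some $P_u$ with $u\in A_i$, or
\item[(ii)] the set $\{\ell_u:u\in A_i^-\}$, or
\item[(iii)] the set $\{r_u:u\in A_i^+\}$,
\end{enumerate}
since otherwise all markers of $A_i$ would lie on one side. One alternative holds for at least $n/3$ indices.

Suppose it is (i). For each such index choose $u_i\in A_i$ and consecutive vertices $x_i,y_i$ of $P_{u_i}$, in this order, on opposite sides. Keep at least half of the indices, so that all $x_i$ are on the same side. We have $x_i\not\prec y_i$, while $x_i\prec y_j$ whenever $u_i$ precedes $u_j$ in preorder. Adding the matrix given by $M$ leaves a triangular matrix with unit diagonal, so the rank is at least $n/6-k$.

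Suppose it is (ii), and let $\lambda_i$ be the leftmost leaf below $v_{i+1}$. Keep at least a quarter of the indices, so that they have equal parity and all $a_{\lambda_i}$ are on the same side. Choose $u_i\in A_i^-$ with $\ell_{u_i}$ on the other side. The leaf $\lambda_j$ is left of $u_i$ when $j\le i-2$, and is not when $j\ge i$. Hence the rank is at least $n/12-1$. Alternative (iii) is symmetric.

In every case the rank is at least $n/12-k\ge h/36-k-1$.
\end{proof}

These two propositions prove Theorem~\ref{thm-main}(b).

\section{The Exponent Cannot be Lowered}\label{sec-sharp}

We first observe that deep patterns contain large bicliques or long induced paths.

\begin{proposition}\label{prop-biclique}
If $2^t\ge 6kt$, then every $k$-pattern of depth $2t$ contains a $K_{t,t}$ subgraph or an induced path on $t$ vertices.
\end{proposition}
\begin{proof}
Consider a nest. If $M$ takes the value $1$, then there is a $K_{t,t}$ between $S_0$ and $S_1$. Otherwise all connectors are pins, adjacent to all vertices of some fixed colour below them. The top $t$ pins on a branch then have at least $2^t$ common neighbours further down.

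Now consider a flipped tree, with $F$ as in Proposition~\ref{prop-tree}. Suppose that $M(a,b)=1$ and that $a$ and $b$ each occur at least $6t$ times. Any $t$ vertices of colour $a$ have at most $4t$ neighbours in $F$, so they have $t$ common neighbours of colour $b$ in the flipped tree. If there is no such pair of colours, delete the colours occurring fewer than $6t$ times. We have deleted fewer than $6kt$ vertices, and what remains is an induced subgraph of $F$. But $F$ contains $2^t$ disjoint induced paths on $t$ vertices, so one of them survives.
\end{proof}

\begin{proposition}\label{prop-example}
For $k,h\ge2$ and $e=2k-3$, there is a graph of clique-width at most $k$ and linear rank-width at least $(h^e-1)/2$ that has no $K_{4kh,4kh}$ subgraph and no induced path on $4kh$ vertices.
\end{proposition}
\begin{proof}
Take the complete ternary tree whose vertices have depths $0,\dots,h^e-1$. The \emph{level} $\ell(v)$ is the largest $i\le e-1$ such that $h^i$ divides the depth of $v$. Form a graph on these vertices by joining $u$ to a proper descendant $x$ whenever every vertex strictly between them has level at most $2\lfloor\ell(u)/2\rfloor$. In particular, all tree edges are present.

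We build the graph on the subtree of $v$ so that each vertex $x$ is labelled by the maximum of $\lceil\ell(z)/2\rceil$ over the proper ancestors $z$ of $x$ in this subtree, or by $0$ if there are none. These labels lie in $\{0,\dots,k-2\}$. Take the union of the graphs built for the children of $v$, add $v$ with label $k-1$, and join it to the labels up to $\lfloor\ell(v)/2\rfloor$. Then raise all labels below $\lceil\ell(v)/2\rceil$ to that value, and give $v$ the label $0$. Thus the clique-width is at most $k$.

Next fix an ordering and put $n=h^e-1$. Starting from the root $v_0$, let $v_{i+1}$ be a child of $v_i$ whose subtree contains neither the first nor the last vertex of the subtree of $v_i$. Let $Z$ be the prefix ending at $v_n$, and let $A_i$ be the subtree of $v_i$ minus that of $v_{i+1}$. Each $A_i$ is connected and meets both sides of the cut, so it contains an edge $x_iy_i$ with $x_i\in Z$ and $y_i\notin Z$. Only one vertex of $A_i$, namely $v_i$, can have neighbours in a later $A_j$. Either $x_i\ne v_i$ for at least half of the indices, or $y_i\ne v_i$ for at least half. Those indices give a triangular matrix with unit diagonal, so the cut has rank at least $n/2$.

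A vertical path of the tree with no vertex of level above $i$ has at most $h$ vertices of level $i$. Hence each vertex is adjacent to at most $h$ ancestors of each level, and to at most $eh$ ancestors in all. Every subgraph therefore has a vertex of degree at most $eh$, which excludes $K_{4kh,4kh}$.

Finally, two ancestors adjacent to the same vertex are adjacent to each other. So an induced path consists of at most two descending paths with a common top. Let $x_1,\dots,x_m$ be one of them. For $i\le m-2$, some vertex between $x_i$ and $x_{i+2}$ has level greater than $2\lfloor\ell(x_i)/2\rfloor$. This vertex is either $x_{i+1}$ or lies between $x_{i+1}$ and $x_{i+2}$, and in both cases its level is at most $\ell(x_{i+1})$. Thus $\ell(x_{i+1})\ge\ell(x_i)$. The vertices of any one level among $x_1,\dots,x_{m-1}$ are therefore consecutive, and no vertex of higher level lies between them in the tree. It follows that $m\le eh+1$, so an induced path has at most $2eh+1<4kh$ vertices.
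\end{proof}

Taking $t=4kh$ in Proposition~\ref{prop-biclique} now proves Theorem~\ref{thm-main}(c). The same two propositions reduce Corollary~\ref{cor-sparse} to Theorem~\ref{thm-main}(a).

\section{Structural Notions}\label{sec-notions}

From now on, fix a graph $G$ and a construction of it with $k$ labels. The \emph{nodes} are the single vertices and the vertex sets formed by the disjoint unions in this construction. They form a binary tree under inclusion. The \emph{cells} of a node are its label classes at the moment it is formed. They have two properties.
\begin{enumerate}
\item[(D1)] A node has at most $k$ cells, and vertices in the same cell have the same neighbours outside the node.
\item[(D2)] If adjacent vertices lie in different children of a node, then their cells in that node are distinct and completely joined to each other.
\end{enumerate}
The second holds because the edge is created later, by joining two different labels.

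We work with linear rank-width, which costs only a factor depending on $k$. This is an instance of the known linear neighbourhood complexity of graphs of bounded clique-width, and we include the short argument.

\begin{proposition}\label{prop-convert}
If $\lrw(G)\le r$ with $r\ge1$, then $\lcw(G)\le k2^{k+1}r$.
\end{proposition}
\begin{proof}
Let $A$ be a nonempty set of at most $r$ vertices. For $y\notin A$, intersect $A$ with the smallest node that contains $y$ and meets $A$, and call the result $A'$. There are at most $2r-1$ possibilities for $A'$. The nodes meeting $A$ in exactly $A'$ form a chain from some $N_0$ up to some $N_1$, and $y\in N_1\setminus N_0$. The neighbours of $y$ in $A'$ are determined by a set of cells of $N_0$, and those in $A\setminus A'$ by the cell of $y$ in $N_1$. So the vertices outside $A$ have at most $(2r-1)k2^k$ distinct neighbourhoods in $A$.

Take an optimal ordering. For any proper prefix, choose $A$ outside it so that the columns indexed by $A$ span all columns of the cut. We see that the vertices of the prefix have at most $(2r-1)k2^k$ distinct neighbourhoods outside it. Build $G$ in this order, with one label for each such neighbourhood and one more for inserting the next vertex.
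\end{proof}

Define the \emph{weight} of a vertex set $X$ by $w(X)=\lrw(G[X])$. Weight is monotone under inclusion. All thresholds below are positive integers.

\begin{proposition}\label{prop-glue}
Let $X_1,\dots,X_n$ partition $X$. If each $X_1\cup\dots\cup X_i$ has rank at most $r$ against the rest of $X$, then $w(X)\le\max_i w(X_i)+2r$.
\end{proposition}
\begin{proof}
Concatenate optimal orderings of the parts, and consider a cut inside $X_i$. The rows from earlier parts contribute at most $r$ to its rank, the columns from later parts at most $r$, and the remaining entries at most $w(X_i)$.
\end{proof}

\begin{proposition}\label{prop-split}
If $w(X)\ge t+2k$, then there are two disjoint nodes that each meet $X$ in a set of weight at least $t$. They lie inside every node containing $X$.
\end{proposition}
\begin{proof}
Otherwise the nodes meeting $X$ in weight at least $t$ form a chain $N_1\subset\dots\subset N_m=V(G)$, where $N_1$ is not a leaf. The two children of $N_1$, followed by the nodes $N_{i+1}\setminus N_i$, cut $X$ into parts of weight less than $t$. By (D1) and Proposition~\ref{prop-glue}, $w(X)<t+2k$. The last assertion holds because any two nodes are nested or disjoint.
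\end{proof}

\begin{proposition}\label{prop-stable}
Suppose we are given fewer than $p$ properties of vertex sets, each inherited by supersets. If $w(X)\ge\theta+p\Delta$, then there is $K\subseteq X$ with $w(K)\ge\theta+\Delta$ such that every subset of $K$ of weight at least $w(K)-\Delta$ has the same properties as $K$.
\end{proposition}
\begin{proof}
While the current set has a subset with fewer properties whose weight is smaller by at most $\Delta$, pass to that subset. This happens at most $p-1$ times.
\end{proof}

Our main tool is a digraph. Given a colouring of a vertex set with at most $k$ colours and a function $M$, let $\Gamma$ have an arc $x\to y$ whenever $y\not\prec x$. If there is no arc from $Y$ to a disjoint set $X$, then $X\prec Y$, so this pair has rank at most $k$. When $M$ is symmetric we regard $\Gamma$ as an undirected graph.

\begin{proposition}\label{prop-strong}
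Some strong component of $\Gamma[X]$ has weight at least $w(X)-2k$.
\end{proposition}
\begin{proof}
List the strong components so that all arcs between them go forwards, and apply Proposition~\ref{prop-glue}.
\end{proof}

Our last ingredient turns induced minors into induced subgraphs. A \emph{model} of $T_d$ is a family of disjoint connected sets, one for each vertex of $T_d$, in which two sets have an edge between them exactly when the corresponding vertices are adjacent.

\begin{proposition}\label{prop-wattle}
A graph with a model of $T_{8h}$ contains a subdivision of $T_h$, or the line graph of one, as an induced subgraph.
\end{proposition}
\begin{proof}
Hickingbotham~\cite{Hick} proved that a graph with a model of $T_{4d}$ has an induced subgraph obtained from a subdivision of $T_d$ by replacing some vertices of degree $3$ with triangles, whose corners inherit one edge each. Take $d=2h$, and call a vertex of $T_d$ red if it was replaced and blue otherwise.

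Every red--blue colouring of $T_{p+q}$ contains a subdivision of $T_p$ whose branching vertices are all red, or one of $T_q$ whose branching vertices are all blue, growing away from the root. Indeed, this is trivial if $pq=0$. Otherwise, if the root is red, say, apply induction with $(p-1,q)$ to its two subtrees. Now take $p=q=h$ and keep only the subdivision found, retaining in each triangle the corners whose edges are used.
\end{proof}

\section{The Remaining Part of Theorem~\ref{thm-main}}\label{sec-main}

We first find a region of large weight in which the colours behave stably, a step that replaces the use of factorisation forests in~\cite{BO}. The absence of nests then forbids certain paths in $\Gamma$. We show that this forces $M$ to be symmetric and, finally, produces a flipped tree. Following a width parameter down a decomposition while losing a bounded amount at each branching is also the strategy of~\cite{BOV} and~\cite{GJNW}.

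Put $L=2^{k^2+3k+2}$ and $W_k=10k^3$. For $j=k-1,\dots,1$ define
\[
\Delta_j=\begin{cases}3W_{j+1}&\text{if } j=k-1,\\ 16hW_{j+1}&\text{if } j\le k-2,\end{cases}
\qquad\qquad W_j=Lh\Delta_j.
\]
Thus $W_1=30k^3L(16L)^{k-2}h^{2k-3}$.

Given a node $R$, we colour each vertex of $R$ by its set of neighbours outside $R$. By (D1) there are at most $k$ colours, and every cell of a node inside $R$ is monochromatic. A \emph{$j$-stage} is a triple $(R,K,\theta)$, where $R$ is a node, $K\subseteq R$, and $\theta\ge1$, such that
\begin{itemize}
\item $w(K)\ge\theta+W_j$, and
\item every node $N\subseteq R$ with $w(K\cap N)\ge\theta$ contains at least $j$ colours.
\end{itemize}
If $\lrw(G)>W_1$, then $(V(G),V(G),1)$ is a $1$-stage. For colours $a$ and $b$, possibly equal, an \emph{$ab$-nonedge} is a pair of distinct nonadjacent vertices with these colours.

\begin{lemma}\label{lem-no-k}
There is no $k$-stage.
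\end{lemma}
\begin{proof}
Suppose that $(R,K_0,\theta)$ is one. Apply Proposition~\ref{prop-stable} to $K_0$, with $\Delta=2k$ and the properties ``contains an $ab$-nonedge'', to obtain $K$. Set $M(a,b)=0$ if $K$ has an $ab$-nonedge, and $M(a,b)=1$ otherwise. Then the edges of $\Gamma[K]$ are precisely the edges of $G[K]$ on whose colours $M$ is $0$.

Some component $Q$ of $\Gamma[K]$ has weight at least $w(K)-2k\ge\theta$. The smallest node $N$ containing $Q$ has $k$ colours, so its cells are its colour classes. As $Q$ is connected, it has an edge of $\Gamma$ between the children of $N$, say with colours $a$ and $b$. By (D2), $N$ has no $ab$-nonedge. Then neither has $Q$, and so neither has $K$. This contradicts $M(a,b)=0$.
\end{proof}

An \emph{ear} of a set $S\subseteq K$ is a directed path $z_0,\dots,z_m$ in $\Gamma[K\setminus S]$, where $m\ge0$, such that $S$ is uniform to every $z_i$, there is an arc from $S$ to $z_0$, and there is an arc from $z_m$ to $S$.

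\begin{lemma}\label{lem-region}
Suppose that $\lrw(G)>W_1$ and that $G$ has no induced nest of depth $h$ with at most $k-1$ colours. Then there are an integer $1\le j\le k-1$, a node $R$, a set $K\subseteq R$ whose set of colours $\Sigma$ has size at most $j$, and a function $M$ on $\Sigma\times\Sigma$ with the following properties. Here $g=W_{j+1}$, $\theta=w(K)-\Delta_j\ge1$, and a subset of $K$ is called \emph{heavy} if its weight is at least $\theta$.
\begin{enumerate}
\item[(P1)] Every heavy set contains all colours of $\Sigma$, and contains an $ab$-nonedge whenever $K$ does. Every node inside $R$ containing a heavy set has at least $j$ colours.
\item[(P2)] If $N\subseteq R$ is a node and $Q\subseteq K\cap N$ has weight at least $\theta+g$, then some node $N'\subseteq N$ is uniform to every vertex outside $N$ and satisfies $w(Q\cap N')\ge w(Q)-g$.
\item[(P3)] No heavy set has an ear.
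\end{enumerate}
\end{lemma}
\begin{proof}
Choose a $j$-stage $(R,K_0,\theta_0)$ with $j$ as large as possible. By Lemma~\ref{lem-no-k}, $j\le k-1$.

A \emph{scheme} consists of a set of colours, a $\{0,1\}$-valued function on its ordered pairs, and a type of connector. There are at most $2^k2^{k^2}(k2^k+k^2)\le2^{k^2+3k}$ schemes. Consider the following properties of subsets of $R$:
\begin{itemize}
\item for each colour, containing that colour;
\item for all colours $a$ and $b$, containing an $ab$-nonedge;
\item for each scheme and each $0\le d<h$, containing a nest of depth $d$ with that scheme;
\item for each scheme and each $0\le d<h$, containing two disjoint such nests $S_0\prec S_1$.
\end{itemize}
There are fewer than $Lh$ of them. Proposition~\ref{prop-stable} gives $K\subseteq K_0$, with $\theta=w(K)-\Delta_j\ge\theta_0$, in which all heavy sets have the same properties as $K$. This proves (P1). If $K$ had more than $j$ colours, then $(R,K,\theta)$ would be a $(j+1)$-stage, so $|\Sigma|\le j$.

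Suppose that (P2) fails for $N$ and $Q$. Every node $N'\subseteq N$ with $w(Q\cap N')\ge w(Q)-g$ has at least $j$ colours, and also has two vertices of one colour with different neighbours outside $N$. Its vertices therefore have at least $j+1$ distinct neighbourhoods outside $N$. Hence $(N,Q,w(Q)-g)$ is a $(j+1)$-stage, a contradiction.

Proposition~\ref{prop-split} and (P2) give disjoint heavy sets $A_0$ and $A_1$, each uniform to every vertex of the other. Adjacency between them depends only on colours, so we may define $M$ by requiring $A_0\prec A_1$.

Now suppose that a heavy set $S$ has an ear, and let $z_0,\dots,z_m$ be a shortest one. If $m=0$ it is a pin. Otherwise minimality shows that $z_i\prec S$ for $i>0$, that $S\prec z_i$ for $i<m$, and that there is no arc $z_i\to z_{i'}$ with $i'>i+1$. Each end satisfies exactly one of its two possible relations with $S$, so its colour is oriented. Thus $z_m,\dots,z_0$ is a clasp. In either case we have a connector for $S$. It is also a connector, of the same type, for every subset of $S$ containing all colours of $\Sigma$.

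Consider the scheme given by $\Sigma$, $M$, and this type. The set $K$ contains a nest of depth $0$. If it contains one of depth $d<h$, then so do $A_0$ and $A_1$, so $K$ contains a pair $S_0\prec S_1$ of depth $d$. Then $S$ contains such a pair too, and adding the connector gives a nest of depth $d+1$ in $K$. By induction we reach depth $h$, a contradiction. This proves (P3).
\end{proof}

For the rest of the section we keep the hypotheses and notation of Lemma~\ref{lem-region}, and $\Gamma$ denotes the digraph on $K$. Note that $g\ge40k$ and $w(K)\ge\theta+3g$.

A \emph{block} is a strong component of $\Gamma[K\cap N]$ for some node $N\subseteq R$. Any two blocks are nested or disjoint. A block $B'\subseteq B$ is \emph{deep in} the block $B$ if it is uniform to every vertex of $K\setminus B$.

\begin{lemma}\label{lem-blocks}
Let $B$ be a block and let $Q\subseteq K$.
\begin{enumerate}
\item[(a)] The rank of $B$ against $K\setminus B$ is at most $k$.
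\item[(b)] If $w(Q)\ge t+6k$, then there are three disjoint blocks that each meet $Q$ in weight at least $t$. They lie inside every block containing $Q$.
\item[(c)] If $Q\subseteq B$ and $w(Q)\ge\theta+g$, then some block deep in $B$ meets $Q$ in weight at least $w(Q)-g-2k$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $B$ be a strong component of $\Gamma[K\cap N]$. Each $y\in(K\cap N)\setminus B$ satisfies $y\prec B$ or $B\prec y$, so $B$ is uniform to $y$. Hence vertices of $B$ in the same cell of $N$ have the same neighbours in $K\setminus B$, which proves (a).

For (b), two rounds of Proposition~\ref{prop-split} give four disjoint nodes meeting $Q$ in weight at least $t+2k$. Apply Proposition~\ref{prop-strong} to these intersections, and extend each resulting component to a block of its node. The last assertion holds because blocks are nested or disjoint.

For (c), take $N'$ from (P2), apply Proposition~\ref{prop-strong} to $Q\cap N'$, and extend the component to a strong component $B'$ of $\Gamma[K\cap N']$. Then $B'\subseteq B$. It is uniform to the vertices outside $N$ by the choice of $N'$, and to those of $(K\cap N)\setminus B$ by the first paragraph.
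\end{proof}

A \emph{$t$-terminal} is a minimal block of weight at least $t$. The $t$-terminals are pairwise disjoint, and by Lemma~\ref{lem-blocks}(b) they have weight less than $t+6k$. A block of weight at least $t$ contains some $t$-terminal, and it contains every $t$-terminal that it meets.

\begin{lemma}\label{lem-symmetric}
The function $M$ is symmetric.
\end{lemma}
\begin{proof}
Suppose that $M(a,b)\ne M(b,a)$. Then any two vertices of colours $a$ and $b$ are joined by an arc in one direction. By (P1), so are any two disjoint heavy sets.

Let $t=\theta+g+2k$. There is at least one $t$-terminal by Proposition~\ref{prop-strong}. In each $t$-terminal $U$, choose a heavy deep block $U^-$ by Lemma~\ref{lem-blocks}(c). The sets $U^-$ are strongly connected, so a directed cycle of arcs among them would give one of them an ear. We can therefore number the terminals $U_1,\dots,U_n$ so that there is an arc from $U_i^-$ to $U_{i'}^-$ whenever $i<i'$.

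Let $Z_i$ be the set of vertices of $K\setminus U_i$ from which $U_i^-$ can be reached by a directed path that meets $U_i$ only in its last vertex. By (P3),
\begin{equation}\label{eq-noarc}
\text{there is no arc from $U_i^-$ to $Z_i$.}
\end{equation}
Since terminals are strongly connected, $Z_i$ contains every earlier terminal and misses every later one. It follows that $Z_i\cup U_i\subseteq Z_{i+1}$. No arc enters $Z_i$ from $K\setminus(Z_i\cup U_i)$. So by Lemma~\ref{lem-blocks}(a), both $Z_i$ and $Z_i\cup U_i$ have rank at most $2k$ against their complements in $K$.

These nested cuts partition $K$ into parts $P_0,U_1,P_1,\dots,U_n,P_n$. By Proposition~\ref{prop-glue}, one part has weight at least $w(K)-4k$. This exceeds $t+6k$, so that part is some $P_i$.

By Lemma~\ref{lem-blocks}(b), three disjoint blocks meet $P_i$ in weight at least $w(K)-10k$. A terminal meets at most one of them, so one of them, say $B$, misses both $U_i$ and $U_{i+1}$ (where these exist). Lemma~\ref{lem-blocks}(c) gives a block $B'$ deep in $B$ with
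\[
w(P_i\cap B')\ge w(K)-g-12k\ge t.
\]
Thus $B'$ contains a terminal $U_p$ with $p\notin\{i,i+1\}$, and $P_i\cap B'$ contains all colours of $\Sigma$.

If $p<i$, there is an arc $x\to y$ from $U_p^-$ to $U_i^-$. Choose $x'\in P_i\cap B'$ with the colour of $x$. As $B'$ is uniform to $y$, we have $x'\to y$. Hence $x'\in Z_i$, although $P_i$ is disjoint from $Z_i$. If $p>i+1$, the same argument turns an arc from $U_{i+1}^-$ to $U_p^-$ into an arc from $U_{i+1}^-$ to $P_i\subseteq Z_{i+1}$. This contradicts~\eqref{eq-noarc}.
\end{proof}

So $\Gamma$ is an undirected graph and blocks are connected. Applied to ears with one vertex, (P3) says that
\begin{equation}\label{eq-isolated}
\text{if a heavy set $S$ is uniform to $y\in K\setminus S$, then $y$ has no $\Gamma$-neighbour in $S$.}
\end{equation}
The next lemma explains why the last step of our recursion for $W_j$ is cheaper than the others.

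\begin{lemma}\label{lem-labels}
We have $j\le k-2$.
\end{lemma}
\begin{proof}
Suppose that $j=k-1$, and take a block $B$ of weight at least $w(K)-2k\ge\theta+g+6k$. Two applications of Proposition~\ref{prop-split} give a node $N\subseteq R$ that does not contain $B$ and whose children $N_0$ and $N_1$ both meet $B$ in weight at least $\theta+g+2k$. Since $B$ is connected, $\Gamma$ has an edge $xy$ with $x\in N$ and $y\notin N$. Put $a=c(x)$ and $b=c(y)$.

By Proposition~\ref{prop-split} again, each $N_i$ contains a node that avoids $x$ and meets $B$ in weight at least $\theta+g$. Applying (P2) to it, we obtain a heavy set $S_i\subseteq N_i$ that is uniform to $x$, to $y$, and to every vertex of $N_{1-i}$. By~\eqref{eq-isolated}, $\Gamma$ has no edge between $S_0$ and $S_1$, and none between $S_0\cup S_1$ and $\{x,y\}$.

Suppose first that $M(a,b)=1$, so that $xy$ is an $ab$-nonedge of $G$. By (D1), every vertex of $K$ in the cell of $x$ in $N$ is a $\Gamma$-neighbour of $y$, so this cell misses $S_0\cup S_1$. But $N$ has at least $k-1$ colours and at most $k$ cells. Hence for each colour, the vertices of $S_0\cup S_1$ of that colour lie in a single cell. A vertex of colour $a$ in $S_0$ is adjacent in $G$ to a vertex of colour $b$ in $S_1$. By (D2), it follows that $a\neq b$ and that $S_0$ has no $ab$-nonedge, contrary to (P1).

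Suppose instead that $M(a,b)=0$, so that $xy$ is an edge of $G$. Let $N^*$ be the smallest node containing $x$ and $y$. Their cells in $N^*$ are distinct and completely joined, by (D2). Neither cell meets $S_0$, since a vertex of $S_0$ in one of them would be a $\Gamma$-neighbour of $x$ or $y$. But $S_0\subseteq N^*$ contains the colours $a$ and $b$. So each of the at least $k-1$ colours of $N^*$ has a cell other than these two, and $N^*$ has at least $k+1$ cells. This contradicts (D1).
\end{proof}

It remains to grow a tree. In the next two lemmas, adjacency and connectivity refer to $\Gamma$.

\begin{lemma}\label{lem-claw}
Every block $B$ of weight at least $t+14k$ contains three $t$-terminals and a connected set that is disjoint from all three and adjacent to each.
\end{lemma}
\begin{proof}
Suppose not. Delete the $t$-terminals from $B$, and call the components of what remains \emph{pieces}. Each piece is adjacent to one or two terminals in $B$.

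Every piece $P$ has weight less than $t+6k$. Otherwise Lemma~\ref{lem-blocks}(b) gives three disjoint blocks in $B$, each of weight at least $t$ and meeting $P$. Each is connected and contains a terminal, so each contains a terminal adjacent to $P$. This is one terminal too many.

Form an auxiliary graph on the terminals in $B$ by linking two of them if they are adjacent, or adjacent to a common piece. This graph is connected. It has maximum degree at most $2$, since a terminal together with its adjacent pieces is a connected set. So it is a path or a cycle $U_1,\dots,U_n$.

List $U_1$, then the pieces adjacent to $U_1$, then $U_2$, then the remaining pieces adjacent to $U_2$, and so on. Consider an initial segment of this list whose last terminal is $U_i$. Every edge from it to the rest of $B$ meets $U_i$, $U_{i+1}$, or $U_n$. Outside the rows and columns of these three terminals, therefore, the matrix of the cut in $G$ is given by $M$. By Lemma~\ref{lem-blocks}(a) the cut has rank at most $4k$. Proposition~\ref{prop-glue} now gives $w(B)<t+14k$, a contradiction.
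\end{proof}

\begin{lemma}\label{lem-tree}
Let $B$ be a block of weight at least $\theta+d(g+16k)$, and let $s\in B$. Then $\Gamma[B]$ has a model of $T_d$ whose root set contains $s$ and whose other sets have no neighbours in $K\setminus B$.
\end{lemma}
\begin{proof}
For $d=0$ take $\{s\}$. For $d\ge1$, apply Lemma~\ref{lem-claw} with $t=\theta+d(g+16k)-14k$ to obtain terminals $U_1,U_2,U_3$ and a connected set $C$. Take a shortest path in $B$ from $s$ to $C\cup U_1\cup U_2\cup U_3$. By symmetry we may assume that it misses $U_1$ and $U_2$. The union $C'$ of this path, $C$, and $U_3$ is connected, contains $s$, and is disjoint from but adjacent to both $U_1$ and $U_2$.

For $i=1,2$, Lemma~\ref{lem-blocks}(c) gives a block $U_i^-$, deep in $U_i$, of weight at least $\theta+(d-1)(g+16k)$. By~\eqref{eq-isolated}, it has no neighbours in $K\setminus U_i$. Take a path in $U_i$ from a neighbour of $C'$ to $U_i^-$ that meets $U_i^-$ only in its last vertex $s_i$. Add the other vertices of both paths to $C'$, and use the result as the root set.

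Now apply induction to each $U_i^-$ and $s_i$. The two resulting models have no edges between them and no neighbours in $K\setminus B$. The new root set lies outside $U_1^-\cup U_2^-$, so it is adjacent to their two root sets and to none of their other sets. This is the required model.
\end{proof}

We can now finish the proof of the main theorem.

\begin{proof}[Proof of Theorem~\ref{thm-main}(a)]
Set $C_k=k2^{k+1}\cdot30k^3L(16L)^{k-2}$, which is $2^{O(k^3)}$. If $\lcw(G)>C_kh^{2k-3}$, then $\lrw(G)>W_1$ by Proposition~\ref{prop-convert}. Suppose that $G$ has no induced nest of depth $h$ with at most $k-1$ colours, and apply Lemma~\ref{lem-region}.

By Lemmas~\ref{lem-symmetric} and~\ref{lem-labels}, $M$ is symmetric and $w(K)=\theta+16hg$. Since $g\ge 40k$, Proposition~\ref{prop-strong} gives a block of weight at least
\[
\theta+16hg-2k\ge\theta+8h(g+16k).
\]
By Lemma~\ref{lem-tree}, $\Gamma$ has a model of $T_{8h}$. By Proposition~\ref{prop-wattle}, it contains a subdivision of $T_h$, or the line graph of one, as an induced subgraph. In $G$, the same vertices induce a flipped tree of depth $h$ with at most $j\le k-2$ colours.
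\end{proof}

\end{document}
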